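\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Nb}{N_\mathrm{b}}
\newcommand{\Ham}{\mathcal H}
\newcommand{\HL}{\mathcal H^\mathrm{L}}
\newcommand{\Res}{\mathscr R}
\newcommand{\Lop}{\mathscr L}
\newcommand{\Con}{\mathscr C}
\newcommand{\ob}{\mathfrak o}
\newcommand{\sd}{\mathsf d}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Fr}{\mathrm F}
\newcommand{\Osc}{O^\mathrm{sc}}
\newcommand{\as}[1]{\textup{\textbf{(#1)}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newenvironment{assumption}[1]{\begin{quote}\as{#1}\ }{\end{quote}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Locality in Self-Consistent Tight Binding]{A Short Proof of Locality in\\Self-Consistent Tight Binding Models}
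\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74E15, 81V45}
\keywords{strong locality; self-consistent tight binding; exponential weights; point defects}

\begin{abstract}
J.~Thomas showed that the site energies of a stable self-consistent tight binding model are exponentially localised. We give a short proof of this theorem, in which derivatives of every order are read off from one weighted formula for the first derivative. The argument improves the exponent and also recovers the estimates for point defects in insulators.
\end{abstract}

\maketitle

\section{Introduction}

Interatomic potentials and QM/MM schemes rely on splitting the energy of a material into site contributions that are insensitive to distant atoms. In terms of the positions $y=\{y_n\}$, one asks for
\begin{equation}\label{eq:intro}
E(y)=\sum_\ell E_\ell(y),\qquad
\bigg|\frac{\partial^jE_\ell(y)}{\partial y_{m_1}\cdots\partial y_{m_j}}\bigg|\lesssim e^{-\eta\sum_{l=1}^j|y_\ell-y_{m_l}|},
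\end{equation}
with control of the exponent $\eta$. For linear tight binding models, this is due to Chen and Ortner \cite{CO} at finite Fermi-temperature and to Ortner, Thomas and Chen \cite{OTC} for insulators. Thomas \cite[Theorem~2.1]{T} extended it to self-consistent models under the stability condition of E and Lu \cite{EL}.

The proof in \cite{T} works with matrix entries. A Combes--Thomas estimate gives decay of the resolvent, and hence of the stability operator $\Lop$. A second Combes--Thomas estimate gives decay of $(I-\Lop)^{-1}$. The derivatives of $E_\ell$ are then expanded into lattice sums of products of these kernels and bounded term by term. This is carried out for $j=1$ and sketched for $j=2$. The later analysis of self-consistent models in \cite{TCO} also uses entrywise estimates, and we know of no shorter proof in the literature.

We avoid these expansions by two observations. First, $\Lop$ is built from diagonals of products $\Res_z X\Res_z$, where $\Res_z$ is the resolvent. Conjugating $\Lop$ by a weight therefore just conjugates the left resolvent, and a norm estimate replaces the kernel estimates. Second, \eqref{eq:intro} only requires decay in the distance to the \emph{farthest} $m_l$. We put a weight on that one derivative. The other $j-1$ derivatives need only be bounded, which follows from the chain rule.

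The tools are classical. Conjugation by exponential weights goes back to Combes and Thomas \cite{CT}, and we use bounded Lipschitz exponents in the manner of Agmon \cite{A}. Related locality results are known for the response of networks \cite{BM}, for the Thomas--Fermi--von Weizs\"acker model by weighted estimates \cite{NO}, and for the reduced Hartree--Fock model \cite{La,Le}. Hilbert--Schmidt bounds on the density response are also standard in that model \cite{CL}.

\subsection{Summary of Results}

\subsubsection*{General Locality Estimates}
Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{T}. Its proof, in \S\ref{sec:proofs}, uses only Schur's test, the Neumann series and calculus in Banach spaces. When the distance $\sd_f$ from the contour to the spectrum is small, the factor $\sd_f^{d+3}$ in the exponent of \cite{T} improves to $\sd_f^3$, in every dimension $d$.

\subsubsection*{Point Defects in Insulators}
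By taking the weight to be constant near a defect, we also obtain the second locality theorem of \cite{T}, with exactly the exponent of the perfect crystal (Theorem~\ref{thm:defect}). This part, proved in \S\ref{sec:proofs-defect}, is not needed for Theorem~\ref{thm:main}.

\subsection{Notation}
We write $\|\cdot\|$ for the operator norm on $\ell^2$ and $\|\cdot\|_\Fr$ for the Hilbert--Schmidt norm, so that $\|AXB\|_\Fr\leq\|A\|\|X\|_\Fr\|B\|$. Schur's test states that $\|A\|$ is at most the geometric mean of the suprema of the absolute row sums and column sums of $A$. A function $x$ on $\Lambda$ is identified with multiplication by $x$. On $\ell^2(\Lambda\times\{1,\dots,\Nb\})$, this operator has $\|x\|_\Fr=\sqrt{\Nb}\,\|x\|_{\ell^2}$. The open ball of radius $R$ about $\xi$ is $B_R(\xi)$, and $B_R\coloneqq B_R(0)$.

\section{Results: General Locality Estimates}

\subsection{Tight Binding Model}
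We use the model of \cite{T}. Let $\Lambda\subset\mathbb R^d$ be locally finite, with $\Nb$ orbitals at each site. For a displacement $u\colon\Lambda\to\mathbb R^d$, put $\bm r_{kn}(u)\coloneqq k+u(k)-n-u(n)$ and $r_{kn}=r_{kn}(u)\coloneqq|\bm r_{kn}(u)|$.

\begin{assumption}{L}
For some $\mathfrak m>0$, we have $r_{kn}\geq\mathfrak m|k-n|$ on $\Lambda\times\Lambda$.
\end{assumption}

\begin{assumption}{TB}
The Hamiltonian at a density $\rho\colon\Lambda\to[0,\infty)$ is
\[
\Ham(u;\rho)\coloneqq\HL(u)+v(\rho),\qquad \HL(u)^{ab}_{kn}\coloneqq h^{ab}_{kn}(\bm r_{kn}(u)).
\]
The real function $v$ is smooth on $(0,\infty)$, and it and its derivatives are bounded. The real functions $h^{ab}_{kn}\in C^\nu(\mathbb R^d)$, where $\nu\geq1$, satisfy $h^{ab}_{kn}(\xi)=h^{ba}_{nk}(-\xi)$ and $|\partial^\alpha h^{ab}_{kn}(\xi)|\leq h_0e^{-\gamma_0|\xi|}$ for $0\leq|\alpha|\leq\nu$, with $h_0,\gamma_0>0$.
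\end{assumption}

The geometry enters only through the constant
\begin{equation}\label{eq:K}
K\coloneqq\Nb h_0\sup_{k\in\Lambda}\sum_{n\in\Lambda}(1+r_{kn})e^{-\gamma_0r_{kn}/2}.
\end{equation}
We assume a fixed bound on the number of sites of $\Lambda$ in a unit ball, as is implicit in the lattice sum estimates of \cite{T}. By \as{L}, $K$ is then bounded in terms of $\Nb,h_0,\gamma_0,\mathfrak m$ and $d$.

\subsection{Spatial Decomposition of Quantities of Interest}

\subsubsection{Local Quantities of Interest}
Let $\Res_z\coloneqq(\Ham(u;\rho)-z)^{-1}$. Let $\Con_\ob$ be a positively oriented contour in the resolvent set, surrounding all or part of the spectrum, and let $\ob$ be holomorphic on and inside $\Con_\ob$. The associated local quantities are
\begin{equation}\label{eq:O}
O_\ell(u;\rho)\coloneqq-\frac1{2\pi i}\sum_a\oint_{\Con_\ob}\ob(z)[\Res_z]^{aa}_{\ell\ell}\,\mathrm dz,
\end{equation}
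and site energies are of this form. We set
\[
\sd_\ob\coloneqq\min_{z\in\Con_\ob}\operatorname{dist}\big(z,\sigma(\Ham(u;\rho))\big),\qquad
M_\ob\coloneqq\frac1{2\pi}\oint_{\Con_\ob}|\ob(z)|\,|\mathrm dz|.
\]

\subsubsection{Self-consistency}
Fix a chemical potential $\mu$ and an inverse temperature $\beta\in(0,\infty]$. If $\beta<\infty$, let $f(z)\coloneqq(1+e^{\beta(z-\mu)})^{-1}$, and let $\Con_f$ surround the spectrum and no pole of $f$. If $\beta=\infty$, we assume $\mu\notin\sigma(\Ham(u;\rho))$, let $\Con_f$ surround exactly the spectrum below $\mu$, and take $f=1$ on and inside $\Con_f$ and $f=0$ outside. Let $F(u;\rho)$ be the sequence \eqref{eq:O} with $\ob=f$.

\begin{assumption}{SC}
The density solves $\rho=F(u;\rho)$.
\end{assumption}

\subsubsection{Stability}
The stability operator $\Lop=\Lop(u;\rho)$ is the derivative of $F(u;\rho)$ in $\rho$.

\begin{assumption}{STAB}
$I-\Lop$ is invertible on $\ell^2(\Lambda)$. We put $\sd_\Lop\coloneqq\|(I-\Lop)^{-1}\|^{-1}$.
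\end{assumption}

If $\widetilde u$ is obtained from $u$ by moving finitely many atoms slightly, there is a locally unique self-consistent density $\widetilde\rho$ (Lemma~\ref{lem:ift}). We write $\Osc_\ell(\widetilde u)\coloneqq O_\ell(\widetilde u;\widetilde\rho)$.

\subsubsection{Locality}

\begin{theorem}[General Locality Estimates]\label{thm:main}
Assume \as{L}, \as{TB}, \as{SC} and \as{STAB}, and let
\begin{equation}\label{eq:eta}
\eta\coloneqq\min\bigg\{\frac{\gamma_0}2,\ \frac{\sd_\ob}{2K},\ \frac{\sd_f}{2K},\ \frac{\sd_f^3\,\sd_\Lop}{4K\Nb M_f\|v'\|_\infty}\bigg\}.
\end{equation}
For each $1\leq j\leq\nu$, there is $C_j>0$ such that
\begin{equation}\label{eq:main}
\bigg|\frac{\partial^j\Osc_\ell(u)}{\partial[u(m_1)]_{i_1}\cdots\partial[u(m_j)]_{i_j}}\bigg|
\leq C_j\,e^{-\eta\max_lr_{\ell m_l}}
\leq C_j\,e^{-\frac\eta j\sum_{l=1}^jr_{\ell m_l}}
\end{equation}
for all $\ell\in\Lambda$, $\bm m=(m_1,\dots,m_j)\in\Lambda^j$ and $1\leq i_1,\dots,i_j\leq d$.
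\end{theorem}

\begin{proof}
See \S\ref{sec:proofs}.
\end{proof}

\begin{remark}\label{rem:compare}
The exponent in \cite[Theorem~2.1]{T} is $c\min\{1,\sd_\ob,\sd_f,c_f\sd_\Lop\}$ with $c_f=\sd_f^2\min\{1,\sd_f^{d+1}\}$. Since $c_f\leq\sd_f^3$, that theorem follows from \eqref{eq:main}.

This comparison uses two conventions of \cite{T}. There, $f$ is taken to be uniformly bounded on $\Con_f$, so that $M_f$ is controlled by the length of the contour. Also, $\sd_\Lop$ is introduced as a distance from $1$ to the spectrum of $\Lop$, but used as the reciprocal of a bound for $\|(I-\Lop)^{-1}\|$. These two numbers can differ, because $\Lop$ need not be normal. Appendix~\ref{app} shows that Theorem~\ref{thm:main} implies the statement of \cite{T} without either convention.
\end{remark}

\section{Results: Point Defects in Insulating Materials}

\subsection{Point Defect Configurations}
The hypotheses are those of \cite[\S3]{T}. A superscript ``ref'' marks the quantities belonging to a perfect crystal $\Lambda^\rf$ with zero displacement and density $\rho^\rf$.

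\begin{assumption}{REF}
$\Lambda^\rf=\Gamma+\mathsf A\mathbb Z^d$, with $\Gamma$ finite and $\mathsf A$ invertible. The density $\rho^\rf$ is self-consistent and $\mathsf A\mathbb Z^d$-periodic, and $h^{ab}_{kn}$ is $\mathsf A\mathbb Z^d$-periodic in $k$ and in $n$.
\end{assumption}
\begin{assumption}{GAP}
$\mu\notin\sigma(\Ham^\rf)$.
\end{assumption}
\begin{assumption}{STAB$^\rf$}
$I-\Lop^\rf$ is invertible on $\ell^2(\Lambda^\rf)$.
\end{assumption}
\begin{assumption}{P}
$\Lambda$ and $\Lambda^\rf$ differ by finitely many sites.
\end{assumption}
\begin{assumption}{FF}
$v(\rho(k))-v(\rho^\rf(k))\to0$ as $|k|\to\infty$.
\end{assumption}

A displacement has finite energy if $\sum_{k,n}e^{-2\Upsilon|k-n|}|u(k)-u(n)|^2<\infty$, where $\Upsilon>0$ is fixed. We only use the consequence that
\begin{equation}\label{eq:strain}
u(k)-u(n)\to0\quad\text{as }|k|\to\infty\text{ with }|k-n|\text{ bounded}.
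\end{equation}
The contours chosen for $\Ham(u;\rho)$ also serve for $\Ham^\rf$, by Lemma~\ref{lem:compact}.

\subsection{Improved Locality Estimates}

\begin{theorem}[Improved Locality Estimates]\label{thm:defect}
In addition to the hypotheses of Theorem~\ref{thm:main}, assume the five conditions above and let $u$ have finite energy. Let $\eta^\rf$ and $C_j^\rf$ be the constants of Theorem~\ref{thm:main} for the perfect crystal. Then, for $1\leq j\leq\nu$,
\begin{itemize}
\item[(i)] \eqref{eq:main} holds with $\eta^\rf$ in place of $\eta$, and a prefactor independent of $\ell$ and $\bm m$;
\item[(ii)] for each $R>0$, this prefactor may be replaced by $2C_j^\rf$ whenever $\ell,m_1,\dots,m_j\in B_R(\xi)$ and $|\xi|$ is sufficiently large.
\end{itemize}
\end{theorem}

\begin{proof}
See \S\ref{sec:proofs-defect}.
\end{proof}

\begin{remark}
To recover \cite[Theorem~3.2]{T}, take $c_f(\ell,\bm m)\coloneqq(\sd_f^\rf)^3$, and let $C_j(\ell,\bm m)$ be the least prefactor that is valid at $(\ell,\bm m)$ and is at least $2C_j^\rf$. It is bounded by (i). By (ii), it equals its defect-free value for large $|\xi|$, so in particular it converges at an exponential rate.
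\end{remark}

\section{Conclusions}
Locality in the self-consistent model comes down to one fact: $\Ham-z$ and $I-\Lop$ keep uniformly bounded inverses under conjugation by a slowly varying weight. Given this, higher derivatives need no further decay estimates. A point defect is a compact perturbation, which has little effect on the conjugation if the weight is constant near the core. It therefore changes only the prefactor. As in \cite{T}, the on-site form of $v(\rho)$ matters, and we do not treat unscreened Coulomb interactions. We also do not claim that the power $\sd_f^3$ is optimal.

\section{Proofs: General Locality Estimates}\label{sec:proofs}

\subsection{Preliminaries}
For a continuous family $X=(X_z)_{z\in\Con_\ob}$ of bounded operators, define a function on $\Lambda$ by
\[
T_\ob[X](k)\coloneqq-\frac1{2\pi i}\sum_a\oint_{\Con_\ob}\ob(z)[X_z]^{aa}_{kk}\,\mathrm dz.
\]
For every bounded function $w$ on $\Lambda$, we have
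\begin{equation}\label{eq:T}
w\,T_\ob[X]=T_\ob[wX],\qquad\|T_\ob[X]\|_{\ell^2}\leq\sqrt{\Nb}\,M_\ob\max_z\|X_z\|_\Fr.
\end{equation}
In this notation $O=T_\ob[\Res]$ and $F=T_f[\Res]$, and differentiating the resolvent gives
\begin{equation}\label{eq:L}
\Lop x=-T_f[\Res\,v'(\rho)x\,\Res].
\end{equation}

Fix $\bm m$ and $i_1,\dots,i_j$. For $t\in\mathbb R^j$, let $u_t$ be obtained from $u$ by adding $t_l$ to $[u(m_l)]_{i_l}$ for each $l$. By \as{TB}, for $|\alpha|\leq j$,
\begin{equation}\label{eq:dH}
\big|[\partial_t^\alpha\HL(u_t)]^{ab}_{kn}\big|\leq h_0e^{-\gamma_0r_{kn}(u_t)},
\quad\text{and this entry vanishes if $\alpha_l\geq1$ and $m_l\notin\{k,n\}$.}
\end{equation}
As in \cite{EL,T}, the perturbed density comes from the implicit function theorem.

\begin{lemma}\label{lem:ift}
For small $t$, the equation $\rho_t=F(u_t;\rho_t)$ has a unique solution with $\|\rho_t-\rho\|_{\ell^2}$ small. The map $t\mapsto\rho_t-\rho\in\ell^2(\Lambda)$ is $C^j$, and its derivatives at $t=0$ are bounded independently of $\bm m$.
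\end{lemma}

\begin{proof}
Extend $v$ to $\mathbb R$ with $\nu+1$ bounded continuous derivatives. The extension does not affect the solutions, since $F\geq0$. For real $x\in\ell^2(\Lambda)$, put
\[
P(t,x)\coloneqq\big[\HL(u_t)-\HL(u)\big]+\big[v(\rho+x)-v(\rho)\big].
\]
This is a $C^j$ map into the Hilbert--Schmidt operators, and its derivatives at the origin are bounded independently of $\bm m$. For the first bracket, which lives on the rows and columns of $m_1,\dots,m_j$, this follows from \eqref{eq:dH}, \eqref{eq:K} and dominated convergence. For the second, it follows from Taylor's theorem and $\|xx'\|_{\ell^2}\leq\|x\|_{\ell^2}\|x'\|_{\ell^2}$.

By \as{SC} and the Neumann series, the equation for $\rho_t=\rho+x$ is
\[
x=\Phi(P(t,x)),\qquad\text{where}\qquad\Phi(P)\coloneqq\sum_{p\geq1}T_f\big[(-\Res P)^p\Res\big].
\]
By \eqref{eq:T}, the $p$th term comes from a $p$-linear map into $\ell^2$ of norm at most $\sqrt{\Nb}M_f\sd_f^{-p-1}$. So $\Phi$ is analytic for $\|P\|_\Fr<\sd_f$, and it does not depend on $\bm m$. The $x$-derivative of $x-\Phi(P(t,x))$ at the origin is $I-\Lop$, so the implicit function theorem applies. Differentiating the equation, and solving each time for the highest derivative, bounds the derivatives of $x$ at $t=0$ in terms of $\sd_\Lop^{-1}$ and the derivatives of $\Phi$ and $P$ at the origin.
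\end{proof}

An \emph{$\eta$-weight} is a function $w=e^\phi$, where $\phi\colon\Lambda\to\mathbb R$ is bounded and $|\phi(k)-\phi(n)|\leq\eta\,r_{kn}$. Write $A^w\coloneqq wAw^{-1}$. Both $w$ and $w^{-1}$ are bounded, so $\Res^w_z=(\Ham^w-z)^{-1}$. Since multiplication operators commute, \eqref{eq:T} and \eqref{eq:L} give
\begin{equation}\label{eq:Lw}
\Lop^wx=-T_f[\Res^w\,v'(\rho)x\,\Res].
\end{equation}

\begin{lemma}\label{lem:weight}
Let $\eta$ be given by \eqref{eq:eta}. For every $\eta$-weight $w$,
\[
\|\Res_z^w\|\leq2/\sd_\ob\ \text{ on }\Con_\ob,\qquad
\|\Res_z^w\|\leq2/\sd_f\ \text{ on }\Con_f,\qquad
\|(I-\Lop^w)^{-1}\|\leq2/\sd_\Lop.
\]
\end{lemma}

\begin{proof}
Using $|e^s-1|\leq|s|e^{|s|}$ and $\eta\leq\gamma_0/2$, we find
\begin{equation}\label{eq:E}
\big|[\Ham^w-\Ham]^{ab}_{kn}\big|\leq\big|e^{\phi(k)-\phi(n)}-1\big|\,h_0e^{-\gamma_0r_{kn}}\leq\eta\,h_0r_{kn}e^{-\gamma_0r_{kn}/2}.
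\end{equation}
By Schur's test, $\|\Ham^w-\Ham\|\leq K\eta\leq\frac12\min\{\sd_\ob,\sd_f\}$. The first two bounds follow from the Neumann series. On $\Con_f$, the difference $\Res^w_z-\Res_z=\Res^w_z(\Ham-\Ham^w)\Res_z$ thus has norm at most $2K\eta/\sd_f^2$. Subtracting \eqref{eq:L} from \eqref{eq:Lw} and using \eqref{eq:T}, we obtain
\begin{equation}\label{eq:Ldiff}
\|\Lop^w-\Lop\|\leq\Nb M_f\|v'\|_\infty\cdot\frac{2K\eta}{\sd_f^2}\cdot\frac1{\sd_f}\leq\frac{\sd_\Lop}2.
\end{equation}
The Neumann series now gives the third bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: General Locality Estimates}\label{sec:mainproof}
Relabel so that $r_{\ell m_1}=\max_lr_{\ell m_l}$, and take the $\eta$-weight
\[
w(k)\coloneqq\exp\big(\eta\min\{r_{km_1},r_{\ell m_1}\}\big).
\]
It does not depend on $t$, and it satisfies $w(m_1)=1$ and $w(\ell)=e^{\eta r_{\ell m_1}}$.

Evaluate all operators at $(u_t;\rho_t)$, and put $S\coloneqq w\,\partial_{t_1}\HL$ and $g\coloneqq w\,\partial_{t_1}\rho_t$. Differentiating the resolvent once gives
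\[
w\,\partial_{t_1}\Res_z=-\Res_z^w\big(S+v'(\rho_t)g\big)\Res_z.
\]
Apply $T_f$ to this identity. By self-consistency and \eqref{eq:Lw}, the result is $g=-T_f[\Res^wS\Res]+\Lop^wg$. Applying $T_\ob$ as well, we have for all small $t$
\begin{equation}\label{eq:key}
g=-(I-\Lop^w)^{-1}T_f[\Res^wS\Res],\qquad
w\,\partial_{t_1}\Osc(u_t)=-T_\ob\big[\Res^w\big(S+v'(\rho_t)g\big)\Res\big].
\end{equation}

Call a function of $t$ with values in a Banach space \emph{tame} if it is $C^{j-1}$ near $0$ and its derivatives of orders $0,\dots,j-1$ at $t=0$ are bounded independently of $\ell$ and $\bm m$. By the product rule, sums and bounded multilinear expressions of tame functions are tame. Since $\partial(A^{-1})=-A^{-1}(\partial A)A^{-1}$, the inverse of a tame operator $A$ is tame provided that $\|A(0)^{-1}\|$ is bounded independently of $\ell$ and $\bm m$.

We check that every factor in \eqref{eq:key} is tame. Differentiability follows from Lemma~\ref{lem:ift} and its proof, because $w^{\pm1}$ are bounded. The bounds at $t=0$ are as follows.
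\begin{itemize}
\item $v(\rho_t)$ and $v'(\rho_t)$ are tame in the supremum norm, by Lemma~\ref{lem:ift} and the chain rule.
\item $\HL$ and $(\HL)^w$ are tame in the operator norm. Indeed, by \eqref{eq:dH} and $w(k)/w(n)\leq e^{\gamma_0r_{kn}/2}$, their derivatives have entries at most $h_0e^{-\gamma_0r_{kn}/2}$, and hence norm at most $K$.
\item $S$ is tame in the Hilbert--Schmidt norm. By \eqref{eq:dH}, an entry $(k,n)$ of a derivative of $S$ vanishes unless $m_1\in\{k,n\}$. In that case $w(k)\leq e^{\gamma_0r_{kn}/2}$, because $w(m_1)=1$. The absolute values of all the entries therefore sum to at most $2\Nb K$.
\item $\Res_z$ and $\Res_z^w$ are tame, uniformly on both contours, by the first two items and Lemma~\ref{lem:weight}. Hence $\Lop^w$ is tame by \eqref{eq:Lw} and \eqref{eq:T}, and $(I-\Lop^w)^{-1}$ is tame by Lemma~\ref{lem:weight}.
\end{itemize}
By \eqref{eq:key} and \eqref{eq:T}, first $g$ and then $w\,\partial_{t_1}\Osc(u_t)$ are tame in $\ell^2(\Lambda)$. Applying $\partial_{t_2}\cdots\partial_{t_j}$ and taking the entry at $\ell$, we conclude that
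\begin{equation}\label{eq:final}
w(\ell)\,\Big|\partial_{t_1}\cdots\partial_{t_j}\Osc_\ell(u_t)\big|_{t=0}\Big|\leq C_j.
\end{equation}
This is \eqref{eq:main}.\qed

\section{Proofs: Improved Locality Estimates}\label{sec:proofs-defect}

As in \cite{OTC,T}, we treat the defect as a compact perturbation, and compare operators after extending them by zero to $\Lambda\cup\Lambda^\rf$. All quantities are now evaluated at $t=0$.

\subsection{Preliminaries}
Let $\pi_R$ be the indicator function of $\{|k|\geq R\}$. A bounded operator $Q$ is compact if and only if $\|Q\pi_R\|\to0$ as $R\to\infty$, or equivalently $\|\pi_RQ\|\to0$. The resolvents are norm continuous in $z$ and the contours are compact, so all limits below are uniform in $z$.

\begin{lemma}\label{lem:compact}
We have $\sigma(\Ham^\rf)\subset\sigma(\Ham)$. Each of $\Ham$, $\Res_z$, $v^{(p)}(\rho)$ for $p\leq\nu$, $\Lop$ and $(I-\Lop)^{-1}$ differs from its reference counterpart by a compact operator.
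\end{lemma}

\begin{proof}
By \as{L} and \as{TB}, the entries of $\Ham-\Ham^\rf$ decay exponentially in $|k-n|$. By \eqref{eq:strain} and \as{FF}, they tend to zero as $|k|\to\infty$ with $|k-n|$ bounded. Schur's test gives $\|\pi_R(\Ham-\Ham^\rf)\|\to0$. Translating approximate eigenvectors of $\Ham^\rf$ to infinity then proves the inclusion of spectra.

Modulo compact operators, $\Res_z$ and $\Res_z^\rf$ are inverses of the same operator, so their difference is compact. Its diagonal entries tend to zero at infinity, and so does $\rho-\rho^\rf$ by \as{SC}. This settles $v^{(p)}(\rho)$. Next, \eqref{eq:T} and \eqref{eq:L} give
\[
\|(\Lop-\Lop^\rf)\pi_R\|\lesssim\max_z\Big(\|(\Res_z-\Res_z^\rf)\pi_R\|+\|\pi_R(\Res_z-\Res_z^\rf)\|\Big)+\big\|\pi_R\big(v'(\rho)-v'(\rho^\rf)\big)\big\|_\infty\to0.
\]
Finally, $(I-\Lop)^{-1}$ is treated in the same way as $\Res_z$.
\end{proof}

\begin{lemma}\label{lem:flat}
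There are $N,C>0$ such that $\|\Res^w_z\|\leq C$ on both contours and $\|(I-\Lop^w)^{-1}\|\leq C$, for every $\eta^\rf$-weight $w$ that is constant on $\Lambda\cap B_N$.
\end{lemma}

\begin{proof}
Take any sequence of $\eta^\rf$-weights $w=w_N$, with $w_N$ constant on $\Lambda\cap B_N$. It suffices to show that these norms stay bounded as $N\to\infty$.

Put $E\coloneqq\Ham^w-\Ham$. Its entries vanish on $B_N\times B_N$ and obey \eqref{eq:E} with $\eta^\rf$. So each fixed absolute row or column sum tends to zero. By \as{L} and \eqref{eq:strain}, the row and column sums of the majorant in \eqref{eq:E} have upper limit at most $K^\rf\eta^\rf$ at spatial infinity. Hence $\|E\|\leq K^\rf\eta^\rf+o(1)$, and $E,E^*\to0$ strongly. In particular, $\|EQ\|+\|QE\|\to0$ for compact $Q$.

By Lemma~\ref{lem:compact}, a factor $\Res_z$ adjacent to $E$ may therefore be replaced by $\Res_z^\rf$ with error $o(1)$. Thus $\|E\Res_z\|\leq\frac12+o(1)$, and $\Res_z^w=\Res_z(I+E\Res_z)^{-1}$ stays bounded. Moreover,
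\[
D_z\coloneqq\Res_z^w-\Res_z=-\Res_zE\Res_z(I+E\Res_z)^{-1}=-\Res_z^wE\Res_z.
\]
The first expression gives $\|D_z\|\leq2K^\rf\eta^\rf/(\sd_f^\rf)^2+o(1)$ on $\Con_f$. The second gives $\|D_z(I-\pi_R)\|\to0$ for fixed $R$.

Now $(\Lop^w-\Lop)x=-T_f[D\,v'(\rho)x\,\Res]$. For fixed $R$, it follows that
\[
\|(\Lop^w-\Lop)(I-\pi_R)\|\to0,\qquad
\|(\Lop^w-\Lop)\pi_R\|\leq\Nb M_f\|v'\|_\infty\max_{z\in\Con_f}\|D_z\|\|\pi_R\Res_z\|.
\]
By Lemma~\ref{lem:compact}, $\limsup_{R\to\infty}\|\pi_R\Res_z\|\leq1/\sd_f^\rf$ on $\Con_f$. Hence $\Lop^w-\Lop\to0$ strongly and, as in \eqref{eq:Ldiff}, $\|\Lop^w-\Lop\|\leq\frac12\sd_\Lop^\rf+o(1)$. Using Lemma~\ref{lem:compact} once more,
\[
\|(\Lop^w-\Lop)(I-\Lop)^{-1}\|\leq\|(\Lop^w-\Lop)(I-\Lop^\rf)^{-1}\|+o(1)\leq\tfrac12+o(1).
\]
The Neumann series then bounds $(I-\Lop^w)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:defect}: Improved Locality Estimates}

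\textit{(i)} Take $N$ from Lemma~\ref{lem:flat}, large enough that $B\coloneqq\Lambda\cap B_N$ is non-empty, and let $s_k\coloneqq\min_{n\in B}r_{kn}$. With $m_1$ again the farthest site from $\ell$, put
\[
w(k)\coloneqq\exp\big(\eta^\rf\min\{r_{km_1},\ s_k+s_{m_1},\ r_{\ell m_1}\}\big).
\]
This is an $\eta^\rf$-weight with $w(m_1)=1$. It is constant on $B$, where $s_k=0$ and $r_{km_1}\geq s_{m_1}$. The argument of \S\ref{sec:mainproof}, with Lemma~\ref{lem:flat} in place of Lemma~\ref{lem:weight}, gives \eqref{eq:final}. By the triangle inequality, $\log w(\ell)\geq\eta^\rf(r_{\ell m_1}-\max_{k,n\in B}r_{kn})$, which proves (i).

\textit{(ii)} Up to lattice translations, $\Lambda^\rf$ contains finitely many tuples $(\ell,\bm m)$ of diameter at most $2R$. Fix one and translate it by $\tau\in\mathsf A\mathbb Z^d$, with $|\tau|\to\infty$. The reference bound in \eqref{eq:main} is a positive number independent of $\tau$, and $r_{\ell m_l}\to|\ell-m_l|$ by \eqref{eq:strain}. It is therefore enough to show that the derivative in \eqref{eq:main} converges to its reference value.

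Call a $\tau$-dependent Hilbert--Schmidt operator or $\ell^2$ sequence $X$ \emph{crystalline} if its counterpart $X^\rf$ is the translate by $\tau$ of a fixed one, and $X-X^\rf\to0$ in the Hilbert--Schmidt or $\ell^2$ norm. Sums and products preserve this property, as do $T_f$ and $T_\ob$. The product of a compact operator with such a translate, in either order, tends to zero in the same norm. By Lemma~\ref{lem:compact}, the property is thus also preserved under multiplication by $\Res_z$ or $v^{(p)}(\rho)$, and under $(I-\Lop)^{-1}$.

For $1\leq|\alpha|\leq j$, the operator $\partial_t^\alpha\HL$ is crystalline, by \eqref{eq:dH}, \eqref{eq:strain} and dominated convergence. Differentiating $(\Ham-z)\Res_z=I$ and $\rho_t=T_f[\Res]$ gives
\[
\partial_t^\alpha\Res=-\Res\,v'(\rho)(\partial_t^\alpha\rho_t)\,\Res+Y_\alpha,\qquad
\partial_t^\alpha\rho_t=(I-\Lop)^{-1}T_f[Y_\alpha].
\]
Here $Y_\alpha$ is a finite sum of products. Their factors are $\Res$, $v^{(p)}(\rho)$, derivatives of $\HL$, and derivatives of $\Res$ or $\rho_t$ of order less than $|\alpha|$, and each product contains at least one derivative. By induction on $|\alpha|$, both $\partial_t^\alpha\rho_t$ and $\partial_t^\alpha\Res$ are crystalline. Hence so is $\partial_t^\alpha\Osc=T_\ob[\partial_t^\alpha\Res]$, which proves (ii).\qed

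\appendix
\section{The Constants in the Exponent}\label{app}

We show that neither convention in Remark~\ref{rem:compare} loses anything.

\subsection*{The size of $f$ on the contour}
Within distance $\sd_f/2$ of $\sigma(\Ham)$, the function $f$ is holomorphic and bounded by an absolute constant $C_0$. This is clear for $\beta=\infty$. For $\beta<\infty$, a pole $p$ of $f$ and a point $\lambda\in\sigma(\Ham)$ satisfy $|p-\lambda|\geq\max\{\sd_f,\pi/\beta\}$. If $|z-\lambda|\leq\sd_f/2$, then $|z-p|\geq\frac12|p-\lambda|\geq\pi/(2\beta)$. It remains to note that $|1+e^\zeta|$ is bounded below at distance at least $\pi/2$ from its zeros.

Let $U$ be the set of real points within $\sd_f/3$ of the spectrum enclosed by $\Con_f$. We may replace $\Con_f$ by the boundary of $U+i[-\sd_f/3,\sd_f/3]$. This leaves $F$ and $\Lop$ unchanged, and our proofs do not need the contour to be connected. The new contour lies at distance between $\sd_f/3$ and $\sd_f/2$ from the spectrum. Its length is at most $4|U|\leq2\operatorname{length}(\Con_f)$, so it has $M_f\leq C_0\operatorname{length}(\Con_f)/\pi$. For Theorem~\ref{thm:defect}, take the union of the regions constructed in this way for $\Ham$ and for $\Ham^\rf$.

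\subsection*{The stability constant}
Let $\delta\coloneqq\operatorname{dist}(1,\sigma(\Lop))$. We claim that
\begin{equation}\label{eq:delta}
\sd_\Lop\geq c\min\{1,\sd_f\}\,\delta,
\end{equation}
with $c>0$ depending only on $\Nb$ and $\|v'\|_\infty$. Since $d\geq1$, this gives $\sd_f^3\sd_\Lop\geq c\,c_f\delta$. Thus Theorem~\ref{thm:main} also yields the exponent of \cite{T} with $\delta$ in place of $\sd_\Lop$.

We use the sign of the susceptibility and a symmetrisation, both familiar from the study of self-consistent field iterations \cite{LY}. Write $\Lop=-\chi\,v'(\rho)$, where $\chi x\coloneqq T_f[\Res x\Res]$. Left and right multiplication by $\Ham$ are commuting self-adjoint operators on the Hilbert--Schmidt class. Let $\omega_x$ be their joint spectral measure at $x$, which has mass $\Nb\|x\|_{\ell^2}^2$. Cauchy's formula gives
\[
\langle x,\chi x\rangle=-\iint\frac{f(\lambda)-f(\lambda')}{\lambda-\lambda'}\,\mathrm d\omega_x(\lambda,\lambda'),
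\]
where the quotient means $f'(\lambda)$ on the diagonal. The quotient is non-positive, and it is $O(\sd_f^{-1})$: use Cauchy's estimate if $|\lambda-\lambda'|\leq\sd_f/4$, and $0\leq f\leq1$ otherwise. Hence $\chi\geq0$ and $\|\chi\|\lesssim\Nb/\sd_f$.

The operator $\Theta\coloneqq-\chi^{1/2}v'(\rho)\chi^{1/2}$ is self-adjoint and has the same non-zero spectrum as $\Lop$. If $0\notin\sigma(\Lop)$, then $\chi$ is onto, hence invertible, and $\Theta$ is similar to $\Lop$. In either case $\sigma(\Theta)\subset\sigma(\Lop)$, so $\|(I-\Theta)^{-1}\|\leq1/\delta$. From
\[
(I-\Lop)^{-1}=I-\chi^{1/2}(I-\Theta)^{-1}\chi^{1/2}v'(\rho)
\qquad\text{and}\qquad\delta\leq1+\|\Lop\|,
\]
we obtain $\delta/\sd_\Lop\leq1+2\|\chi\|\|v'\|_\infty$. This proves \eqref{eq:delta}.

\end{document}
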